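# Symmetric Graph Orientation without Constants: Complete General and Planar Dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every vertex of a graph carries a list of allowed in-degrees. For which lists is it hard to decide whether a suitable orientation exists? The MIT Hardness Group answered this question when some gadget can force the direction of an edge, and left the general case open. We remove that assumption: for every finite set of symmetric vertex types, we determine whether Graph Orientation is in P or NP-complete, both in general graphs and in planar graphs. The main ingredient is a new polynomial case, in which every vertex accepts a nearly balanced orientation but may have arbitrary gaps elsewhere in its list. Its analysis rests on a theorem about subgraphs of Eulerian graphs. As applications, we settle the open $\{1,4\}$-in-8 problem and classify symmetric SAT with two occurrences per variable and negated literals.

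## 1 Introduction

A dichotomy theorem tells the designer of a reduction which gadgets are worth building. Schaefer [Sch78] proved one for Boolean satisfiability, and Dvořák and Kupec [DK15] and Kazda, Kolmogorov, and Rolínek [KKR18] proved its planar counterpart. Less is known when each variable occurs only twice. Feder's hardness theorem for that setting [Fed01] assumes that constants are available, and Cornuéjols's algorithm [Cor88] needs the lists of allowed values to have no long gaps. Kolisetty, Le, Volkovich, and Yannakakis [KLVY19] study the case of one symmetric relation, in the form of factors of regular graphs. The counting version has recently been classified [LMW26], but hardness of counting says nothing about deciding existence, as perfect matchings show.

Graph Orientation is a problem of this two-occurrence kind. Horiyama, Ito, Nakatsuka, Suzuki, and Uehara [HIN+12] used one case of it to study tromino tiling. The MIT Hardness Group [MIT26] developed it into a framework, and theirs is the closest work to ours. They classify all sets of symmetric vertex types that can simulate a *terminator*, a vertex whose edges are all forced inward or all forced outward. They leave two questions.

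1. What happens when no terminator can be simulated?
2. In particular, is Graph Orientation with $\{1,4\}$-in-8 and $\{0,2\}$-in-2 vertices in P?

We answer both, with and without planarity.

### 1.1 Problem

We use the terminology of [MIT26]. Graphs may have loops and parallel edges, and a loop counts twice toward a degree. The **symmetric vertex type** $S$-in-$j$, where $S\subseteq\{0,\dots,j\}$, describes a vertex of degree $j\ge1$ whose in-degree must lie in $S$. We assume $S\ne\emptyset$, since a vertex with $S=\emptyset$ makes an instance unsatisfiable. For a finite set $\Gamma$ of types, **$\Gamma$-GO** asks whether a graph whose vertices have types from $\Gamma$ has an orientation satisfying every vertex. **Planar $\Gamma$-GO** is its restriction to planar graphs.

The **net flow** of a vertex is its in-degree minus its out-degree. The allowed net flows of $S$-in-$j$ form its **flow set** $F=\{2i-j:i\in S\}$. Its **bitstring** is the indicator string of $S$, of length $j+1$. We write $\Delta\Gamma$ for the set of all differences between consecutive elements of $S$, over all types in $\Gamma$.

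A type is **bijunctive** or **affine** if its satisfying tuples are closed under ternary majority or ternary XOR, respectively. It is **top-down closed** if $i\in S$ and $i>j/2$ imply $i-1\in S$. It is **bottom-up closed** if $i\in S$ and $i<j/2$ imply $i+1\in S$. It is **self-complementary** if $F=-F$. The **$j$-equalizer** is $\{0,j\}$-in-$j$, and the **terminators** are $0$-in-$j$ and $j$-in-$j$.

We need two further classes.

**Definition 1.1.** A type is **central** if its flow set contains $0$, or both of $\pm1$, or both of $\pm2$.

A type is **modular** if it is self-complementary and either it is an equalizer or, for some integers $r$ and $m\ge2$,
$$S=\{i\in\{0,\dots,j\}: i\not\equiv r \pmod m\}.$$

For example, $\{1,4\}$-in-8 and $\{0,2\}$-in-2 are central, while $\{1,2\}$-in-3 and $\{0,2,3,5\}$-in-5 are modular.

### 1.2 Results: Framework

**Theorem 1.2.** *Let $\Gamma$ be any finite set of symmetric vertex types. Then $\Gamma$-GO is in P if one of Cases 1–6 in Table 1 holds, and is NP-complete otherwise. Planar $\Gamma$-GO is in P if one of Cases 1–9 holds, and is NP-complete otherwise.*

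| Case | Condition on $\Gamma$ | Graphs | Algorithm |
|---|---|---|---|
| 1 | all types bijunctive | all | [MIT26] |
| 2 | all types affine | all | [MIT26] |
| 3 | $\Delta\Gamma\subseteq\{1,2\}$ | all | [Cor88, MIT26] |
| 4 | all types top-down closed | all | [MIT26] |
| 5 | all types bottom-up closed | all | [MIT26] |
| **6** | **all types central** | all | Theorem 3.3 |
| 7 | $\gcd\Delta\Gamma\ge5$; each type has $S\subseteq\{0,j\}$ or $S=\{1\}$ | planar | [MIT26] |
| 8 | $\gcd\Delta\Gamma\ge5$; each type has $S\subseteq\{0,j\}$ or $S=\{j-1\}$ | planar | [MIT26] |
| **9** | **all types modular** | planar | Corollary 3.5, using [KKR18] |

*Table 1. All polynomial cases of Symmetric Graph Orientation. The bold rows do not appear in [MIT26].*

When a terminator can be simulated, we use the classification of [MIT26]. Our contributions are the algorithm for Case 6, the explicit description of Case 9, and hardness for all remaining sets $\Gamma$.

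Case 6 takes most of the work. A connected instance with central types can be solved along an Euler tour, except for one parity obstruction. Repairing the parity may force a vertex to jump across a gap in its list, and this may force other vertices to jump. We prove that a bounded number of jumps always suffices.

The reason is a statement about undirected graphs. A **half-degree subgraph** of $H$ is a nonempty edge set $M$ such that $\deg_M(v)\in\{0,\deg_H(v)/2\}$ for every vertex $v$.

**Theorem 1.3.** *There is a computable function $B$ with the following property. If a connected graph has more than $B(k)$ vertices, and all its degrees are even and at most $2k$, then it has a half-degree subgraph.*

For $2p$-regular graphs with $p$ prime, this follows from the algebraic method of Alon, Friedland, and Kalai [AFK84]; see Section 5.1. Their conjectured extension to arbitrary moduli is false [Cex26]. Hasanvand [Has22] studies spanning subgraphs with nearly halved degrees under connectivity assumptions. Theorem 1.3 allows mixed degrees and assumes only that the graph is connected.

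### 1.3 Results: Applications

1. The $\{1,4\}$-in-8 problem is in P. It reduces to linearly many instances of Case 3 (Section 5.1).
2. Symmetric SAT with exactly two occurrences per variable and negated literals has a complete dichotomy without constants, in general and in the plane (Section 5.2).
3. Case 6 needs a degree bound. It becomes NP-complete if a single vertex may have unbounded degree (Section 5.3).

### 1.4 Outline

Section 2 states the earlier results that we use. Section 3 derives Theorem 1.2 from Theorem 1.3, which is proved in Section 4. Section 5 contains the applications.

## 2 Known Dichotomies

In **$\Gamma$-SAT**, each clause applies a relation from $\Gamma$ to unnegated variables. In **Planar $\Gamma$-SAT**, the variable–clause incidence graph is planar. We view $S$-in-$j$ as the relation saying that the number of true arguments lies in $S$.

For $t\in\{0,1\}^j$, let $dt=(t_1+t_2,\dots,t_j+t_1)\bmod 2$. For a relation $R$, let $dR=\{dt:t\in R\}$. The set $dR$ is an **even $\Delta$-matroid** if it satisfies the following exchange axiom: whenever $x,y\in dR$ differ in a coordinate $p$, they also differ in some coordinate $p'\ne p$ such that flipping $p$ and $p'$ in $x$ gives an element of $dR$.

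The relation 1-in-2 is not 0-valid, 1-valid, Horn, or dual-Horn. The two SAT dichotomies therefore specialize as follows.

**Theorem 2.1** ([Sch78, DK15, KKR18]). *Let $\Gamma$ be a finite set of nonempty symmetric relations containing 1-in-2. If all its relations are bijunctive, or all are affine, then $\Gamma$-SAT is in P. Otherwise $\Gamma$-SAT is NP-complete. In the latter case, Planar $\Gamma$-SAT is in P if every $R\in\Gamma$ is self-complementary with $dR$ an even $\Delta$-matroid, and is NP-complete if not.*

A **gadget** is a graph with typed vertices and some dangling edges. It **simulates** the vertex type that accepts exactly those orientations of the dangling edges that extend to a satisfying orientation. All our simulations are planar, with the dangling edges in the outer face. We may always use 1-in-2, since a plain edge simulates it.

**Theorem 2.2** ([MIT26, Lemmas 3.1 and 3.20; Theorems 3.12, 3.16, and 3.22]). *Let $\Gamma$ be a finite set of symmetric types.*

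- *(a) $\Gamma$-GO is in P in Cases 1–5. Planar $\Gamma$-GO is also in P in Cases 7 and 8.*
- *(b) If $\Gamma$ planarly simulates a terminator, then each problem is NP-complete outside the cases listed for it in (a).*

A **duplicator** is a vertex type, not necessarily symmetric, with exactly two satisfying orientations, each the reverse of the other. Its net flow is defined up to sign. The **synchronizer** is the duplicator with cyclic pattern in, in, out, out.

**Theorem 2.3** ([MIT26, Theorem 3.3]). *Equalizers of degrees $a_1,\dots,a_t$, at least one of which is 3 or more, planarly simulate every duplicator whose net flow is a multiple of $\gcd(a_1,\dots,a_t)$. This includes all duplicators of net flow 0.*

**Lemma 2.4** ([MIT26, Lemma 3.14]). *Planar Graph Orientation with 2-in-4 vertices and synchronizers is NP-hard.*

## 3 Graph Orientation without Constants

We first give the two additional polynomial cases. We then show that every other set of types is hard.

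### 3.1 Central Vertex Types

Call a central type **neutral** if $0\in F$, **odd** if its degree is odd, and **polar** otherwise. The **default** net flows of these three kinds are $0$, $\pm1$, and $\pm2$, respectively, and they are always allowed. A vertex is **exceptional** in an orientation if its net flow is not a default one.

**Lemma 3.1.** *Let $G$ be a connected graph with at least one edge, and let $P$ be a set of vertices of even degree. Suppose that $G$ has a vertex of odd degree or that $|P|$ is even. Then $G$ has an orientation with net flow $\pm1$ at the vertices of odd degree, $\pm2$ on $P$, and $0$ elsewhere.*

*Proof.* If there are vertices of odd degree, partition the edges into open trails so that each such vertex is an end of exactly one trail. Otherwise take an Euler tour. Mark one visit to each vertex of $P$. Orient the edges along each trail, switching between forward and backward at every marked visit. On the Euler tour this is consistent, because the number of switches is even. ∎

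**Lemma 3.2.** *Let $G$ be a connected instance with central types and maximum degree $j_{\max}$, and let $k=\lfloor j_{\max}/2\rfloor+1$. If $G$ is satisfiable, then it has a satisfying orientation with at most $B(k)$ exceptional vertices.*

*Proof.* By Lemma 3.1, we may assume that all degrees are even. Choose a satisfying orientation whose set $X$ of exceptional vertices is as small as possible, and assume $X\neq\emptyset$. Write $\phi(v)$ for the net flow at $v$. For $v\in X$, this is even and nonzero.

**An auxiliary graph.** At every vertex, pair incoming half-edges with outgoing half-edges for as long as possible. This leaves $|\phi(v)|$ half-edges at $v$, all in the same direction. At a non-exceptional polar vertex, pair the two remaining half-edges with each other and call this pair a *turn*.

Following the pairs partitions the edges into closed trails and open trails with both ends in $X$. Let $H$ be the graph on $X$ with one edge for each open trail, so that $\deg_H(v)=|\phi(v)|$. Form $H^+$ by adding a dummy loop at each polar vertex of $X$. Its degrees are even and at most $2k$.

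**$H^+$ has no half-degree subgraph.** Suppose that $M$ is one. Reverse all edges of the trails that correspond to non-dummy edges of $M$. An ordinary pair still contributes net flow $0$, and a turn still contributes $\pm2$. So only the vertices touched by $M$ need attention.

A neutral vertex touched by $M$ has $|\phi(v)|/2$ of its unpaired half-edges reversed, so its net flow becomes $0$. A polar vertex touched by $M$ has $\deg_M(v)=|\phi(v)|/2+1$. Depending on whether $M$ contains its dummy loop, $|\phi(v)|/2\pm1$ of its unpaired half-edges are reversed, so its net flow becomes $\pm2$. We obtain a satisfying orientation with fewer exceptional vertices, a contradiction.

By Theorem 1.3, each component of $H^+$ has at most $B(k)$ vertices. Each component also has an odd number of edges, since otherwise alternate edges of its Euler tour would form a half-degree subgraph.

**$H^+$ is connected.** Partition the edges of $G$ into *pieces*. There is one piece for each closed trail, and one for each component of $H$, consisting of the trails of that component. Every piece is connected and has even degrees. A piece *owns* a vertex if it contains the turn or the unpaired half-edges at that vertex. Each polar or exceptional vertex has exactly one owner, and a piece contributes net flow $0$ to every vertex that it does not own.

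The net flows contributed by a piece sum to zero. Consider this sum modulo 4. A closed trail must have an even number of turns, so it owns an even number of polar vertices. For the piece of a component $K$ of $H$, the number of turns is congruent modulo 2 to
$$\sum_{v\in K}|\phi(v)|/2=|E(K)|.$$
Adding one for each dummy loop shows that this piece owns an odd number of polar vertices.

Suppose that $H$ has two or more components. Since $G$ is connected, there is a sequence of distinct pieces, with consecutive ones sharing a vertex, in which the first and last come from components of $H$ and the others are closed trails. Their union is connected, has even degrees, and owns an even number of polar vertices. Reorient this union by Lemma 3.1, taking $P$ to be those polar vertices. Every vertex that it owns now has a default net flow, and all other net flows are unchanged. This again contradicts the choice of $X$.

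Hence $H^+$ is connected and $|X|\le B(k)$. ∎

**Theorem 3.3.** *If every type in $\Gamma$ is central, then $\Gamma$-GO is in P.*

*Proof.* Treat each component separately. Try every set $X$ of at most $B(k)$ vertices, and every choice of one allowed in-degree for each vertex of $X$. Restrict all other vertices to their default net flows. Each resulting list is a single number, two consecutive numbers, or two numbers differing by 2. The restricted instance therefore falls under Case 3 and can be solved in polynomial time.

By Lemma 3.2, the component is satisfiable if and only if one of these instances is. For fixed $\Gamma$, there are $O(n^{B(k)})$ of them. ∎

### 3.2 Modular Vertex Types

We next determine which symmetric relations meet the planar condition of Theorem 2.1.

**Lemma 3.4.** *Let $R$ be a self-complementary $S$-in-$j$ relation. Then $dR$ is an even $\Delta$-matroid if and only if $R$ is modular.*

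*Proof.* Call the elements of $\{0,\dots,j\}\setminus S$ *forbidden*. View the positions of a tuple as a cycle. For $t,t'\in R$, the coordinates where $dt$ and $dt'$ differ cut this cycle into nonempty arcs $I_1,\dots,I_{2p}$. Number the arcs starting from the coordinate to be exchanged. After complementing $t'$ if necessary, $t'$ is obtained from $t$ by flipping $I_1,I_3,\dots,I_{2p-1}$. The exchange axiom then says that flipping $I_1\cup\dots\cup I_l$ in $t$ gives a tuple of $R$ for some $1\le l<2p$.

Suppose that $R$ is modular. If $R$ is an equalizer, then $|dR|=1$ and the axiom is vacuous. Otherwise let $w$ be the weight of $t$, and let $c_l$ be the change in weight caused by flipping $I_l$. If the axiom fails, then $w+c_1+\dots+c_l\equiv r\pmod m$ for all $1\le l<2p$. Hence $c_2\equiv\dots\equiv c_{2p-1}\equiv0$. The weight of $t'$ is then congruent to $w+c_1\equiv r$, which is impossible.

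Conversely, suppose that $dR$ is an even $\Delta$-matroid and $R$ is not an equalizer. We use one obstruction.

*Claim.* Let $\beta\ge1$ and $j\ge2\beta+2$. Suppose that $z$ and $z+\beta$ are forbidden and $z-\beta\in S$. Then neither of the following holds:

- (a) $z-1\in S$ and $z\ge\beta+1$;
- (b) $z+1\in S$ and $z+\beta+1\le j$.

If one of them holds, we can build a tuple $u$ of weight $z$ from four nonempty arcs. The arc $I_1$ is a single 1 in case (a) and a single 0 in case (b). The arc $I_2$ consists of $\beta$ zeros, $I_3$ consists of $\beta$ ones, and $I_4$ is the rest. Let $t$ and $t'$ be $u$ with $I_1$ and $I_3$ flipped, respectively. Both lie in $R$. The three candidates for the exchange have weights $z$, $z+\beta$, and $z$, all forbidden. This proves the claim.

Suppose that the bitstring contains `100` somewhere other than at its start. Symmetry rules out $j=3$, so $j\ge4$, and we contradict (a) with $\beta=1$. Thus `100` can occur only at the start, and by symmetry `001` can occur only at the end. If there were two adjacent forbidden values, these facts and symmetry would force $S=\{0,j\}$. So no two forbidden values are adjacent.

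If at most one value is forbidden, then $R$ is modular with a large modulus. Otherwise let $m\ge2$ be the least distance between two forbidden values. We show that if $z$ and $z+m$ are forbidden and $z\ge m$, then $z-m$ is forbidden.

- If $j\ge2m+2$, then $z\pm1\in S$, and at least one of $z\ge m+1$ and $z+m+1\le j$ holds. The claim with $\beta=m$ shows that $z-m\notin S$.
- If $j=2m$, then $z+m=j$, so $z-m=0$ is forbidden by symmetry.
- If $j=2m+1$, then $z$ and $j-z$ are adjacent forbidden values, which is impossible.

By symmetry, such a progression also extends upward. So all members of one residue class modulo $m$ in $\{0,\dots,j\}$ are forbidden. Any further forbidden value would lie at distance less than $m$ from one of them. Hence $R$ is modular. ∎

**Corollary 3.5.** *If every type in $\Gamma$ is modular, then Planar $\Gamma$-GO is in P.*

*Proof.* Create a variable for each half-edge, a clause for each vertex, and a 1-in-2 clause for each edge. The incidence graph is a subdivision of the input graph, so it is planar. The relation 1-in-2 is modular, so Lemma 3.4 and Theorem 2.1 apply. ∎

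### 3.3 Hardness from Equalizers

Throughout this subsection, **$\Gamma$ planarly simulates an equalizer of degree at least 3**. By Theorem 2.3, all duplicators of net flow 0 are then available.

**Lemma 3.6.** *Let $\phi\ne0$ lie in the flow set $F$ of a type in $\Gamma$. If $-\phi\notin F$, then $\Gamma$ planarly simulates a terminator. If $-\phi\in F$, then $\Gamma$ planarly simulates the $|\phi|$-equalizer.*

*Proof.* Attach all edges of a vertex $v$ of this type to one duplicator, which has $|\phi|$ further dangling edges. Choose the pattern of the duplicator so that, in its first state, $v$ receives net flow $\phi$ and the dangling edges all point the same way, bringing in net flow $\phi$. The duplicator has net flow 0. Its first state satisfies $v$, and its second state satisfies $v$ exactly when $-\phi\in F$. ∎

If some type is not self-complementary, we thus obtain a terminator. It remains to treat sets of self-complementary types.

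**Lemma 3.7.** *Suppose that all types in $\Gamma$ are self-complementary, and that neither Case 1 nor Case 2 holds. Then $\Gamma$-GO is NP-hard.*

*Proof.* Reduce from $(\Gamma\cup\{1\text{-in-}2\})$-SAT, which is NP-hard by Theorem 2.1. For each clause, add a copy with all literals negated, as in the reduction for 2-in-4 in [MIT26]. By self-complementarity, the copy is equivalent to the original. Every variable now has equally many positive and negative occurrences. Represent it by a duplicator of net flow 0, and represent each clause by a vertex of its type. An edge points into a clause exactly when the corresponding literal is true. ∎

Copying clauses destroys planarity, so the planar case needs other gadgets.

**Lemma 3.8.** *If the bitstring of a self-complementary type in $\Gamma$ contains* `0100`*, then $\Gamma$ planarly simulates 2-in-4.*

*Proof.* Let the type have degree $j$ and flow set $F$. Then $j\ge4$, and there is $\phi\in F$ such that $\phi-2$, $\phi+2$, and $\phi+4$ lie in $[-j,j]\setminus F$. In particular, $|\phi+1|\le j-3$.

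Take two vertices $u,u'$ of this type, each with two dangling edges, and join them by $j-2$ parallel wires. One wire is a plain edge. The other $j-3$ wires pass through a common duplicator of net flow 0, whose pattern makes them carry a total flow of $\pm(\phi+1)$. The total flow $w$ from $u'$ to $u$ can therefore be any of $\pm\phi$ and $\pm(\phi+2)$, and nothing else.

Let $s,s'\in\{-2,0,2\}$ be the net inflows on the dangling edges of $u$ and $u'$. Since $F=-F$, the two vertices are satisfied exactly when $w+s\in F$ and $w-s'\in F$.

For $w=\pm\phi$, this means $s=s'=0$. For $w=\phi+2$, it means $(s,s')=(-2,2)$. For $w=-\phi-2$, it means $(s,s')=(2,-2)$. The gadget thus accepts exactly the orientations with $s+s'=0$. ∎

**Lemma 3.9.** *Suppose that all types in $\Gamma$ are self-complementary, and that none of Cases 1, 2, and 9 holds. Then Planar $\Gamma$-GO is NP-hard.*

*Proof.* If some bitstring contains `0100`, apply Lemma 3.8 and Lemma 2.4. So assume that none does. By symmetry, none contains `0010` either.

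We claim that some bitstring contains `11`. Consider a bitstring that avoids all three patterns. If it has a 1 in its interior, then it must alternate between 0 and 1 all the way to both ends. If it does not, then $S\subseteq\{0,j\}$. Either way the type is affine. Since Case 2 fails, the claim follows.

Thus some type $R_0$, say of degree $j$, allows two net flows $\phi$ and $\phi+2$. Let $g$ be the gcd of all elements of all flow sets in $\Gamma$, so that $g\in\{1,2\}$. By Lemma 3.6 and Theorem 2.3, we can simulate every duplicator whose net flow is a multiple of $g$.

We reduce from Planar $(\Gamma\cup\{1\text{-in-}2\})$-SAT, which is NP-hard by Theorem 2.1 and Lemma 3.4. In a plane drawing of the incidence graph, we want to replace each clause by a vertex of its type and each variable by an equalizer. If $g=1$, all equalizers are available and we are done.

If $g=2$, then all clauses have even arity, and the equalizers of even degree are available. We must make the degree of every variable even.

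First we simulate $\{0,1,2\}$-in-2, a binary clause that is always true. Take an $R_0$ vertex with one dangling edge. Attach its other $j-1$ edges to a duplicator that also has one dangling edge, and choose the pattern so that these $j-1$ edges carry a total flow of $\pm(\phi+1)$. The duplicator has even net flow, so it is available. Whichever way the two dangling edges point, the $R_0$ vertex has net flow $\pm\phi$ or $\pm(\phi+2)$ and is satisfied.

Now link every two variables that are consecutive around a clause, drawing the link alongside their two edges to that clause. These links create no crossings, and they connect all variables in each component of the incidence graph. Each component has an even number of variables of odd degree, because all arities are even. So some subset of the links has odd degree at exactly those variables; such a subset can be found in a spanning forest. Put an always-true clause on each link in the subset and discard the other links. The instance stays planar and equivalent, and every variable now has even degree. ∎

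### 3.4 The Dichotomy

*Proof of Theorem 1.2.* Both problems are in NP. The polynomial cases follow from Theorem 2.2(a), Theorem 3.3, and Corollary 3.5.

Fix either the general or the planar setting, and suppose that none of its polynomial cases holds. Then some type in $\Gamma$ is not central. Let $j$ be its degree and $F$ its flow set, and let $a=\min\{|\phi|:\phi\in F\}\ge1$. Adding $(j-a)/2$ loops to a vertex of this type simulates the type of degree $a$ with flow set $F\cap\{-a,a\}$.

If only one of $\pm a$ lies in $F$, this is a terminator, and Theorem 2.2(b) gives hardness. Otherwise it is the $a$-equalizer. Since the type is not central, $a\ge3$, so Section 3.3 applies.

If some type is not self-complementary, Lemma 3.6 gives a terminator, and we use Theorem 2.2(b) again. If all types are self-complementary, we use Lemma 3.7 in the general setting and Lemma 3.9 in the planar setting. ∎

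## 4 Half-Degree Subgraphs

We now prove Theorem 1.3. The proof has three stages. We first show that a counterexample has no long chain of small cuts, so it has a highly connected core. Tutte's theorem then shows that this core is bipartite. Finally, we delete a few parts of the graph to balance the two sides, and find the subgraph by a flow argument.

Several techniques come from earlier work. We use linked cuts in the manner of Thomas [Tho90], recursive splitting as in Kawarabayashi and Thorup [KT11], and a tangle in the sense of Robertson and Seymour [RS91]. We also use the uncrossing arguments behind Gomory–Hu trees [GH61] and important separators [Mar06]. We prove the versions that we need.

Fix $k\ge1$ and set
$$\Lambda=3k(2k)^k,\qquad \rho_i=16k^3\Lambda^i,\qquad \theta=3k\rho_{2k+1}.$$
Define $N(0)=3$ and $N(b)=(2^b+1)N(b-2)$ for even $b\geq 2$. Let $B(k)=4^{N(2\theta)+1}$.

**For the rest of this section, $H=(V,E)$ is a counterexample.** That is, $H$ is connected, its degrees are even and at most $2k$, it has more than $B(k)$ vertices, and it has no half-degree subgraph.

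Let $f(v)=\deg(v)/2$, and extend $f$ to sets by summing. Write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. Put $\partial X=e(X,V\setminus X)$. This number is always even, and $f(X)=e(X)+\partial X/2$. We use the standard inequalities
$$\partial(X\cap Y)+\partial(X\cup Y)\le\partial X+\partial Y,\qquad \partial(X\setminus Y)+\partial(Y\setminus X)\le\partial X+\partial Y.\tag{1}$$

An **$f$-factor** of $H-Z$ is a subgraph with degree $f(v)$ at every $v\notin Z$. It would be a half-degree subgraph of $H$, so
$$H-Z\text{ has no }f\text{-factor for any }Z\subsetneq V.\tag{2}$$

### 4.1 Small Cuts

**Lemma 4.1.** *The number $f(V)=|E|$ is odd, and $\partial A\ge4$ whenever $\emptyset\ne A\subsetneq V$.*

*Proof.* If $|E|$ were even, alternate edges of an Euler tour would form an $f$-factor.

Suppose that $\partial A=2$. Since $f(V)$ is odd, we may assume that $f(A)$ is even, by passing to the complement if necessary. Then $e(A)=f(A)-1$ is odd. An Euler tour enters $A$ once, traverses all edges inside $A$, and leaves. Take the first, third, …, last of these inner edges. Every visit to a vertex of $A$ uses exactly one chosen edge, so we have an $f$-factor of $H[A]$. This contradicts (2). ∎

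**Lemma 4.2.** *For even $b\ge0$, there is no strictly increasing chain of $N(b)$ sets $A\subseteq V$, each with $\partial A\le b$.*

*Proof.* We use induction on $b$. For $b=0$, the only such sets are $\emptyset$ and $V$.

For $b\ge2$, divide a supposed chain into $N(b-2)$ consecutive blocks of $2^b+1$ sets. Suppose that for every block there is a set $X$ between its first and last members with $\partial X\le b-2$. These sets form a strictly increasing chain, contrary to induction. So there is a block $A_0\subsetneq\dots\subsetneq A_m$, with $m=2^b$, such that $\partial X\ge b$ whenever $A_0\subseteq X\subseteq A_m$.

Let $L=A_m\setminus A_0$. By Menger's theorem, there are $b$ edge-disjoint paths from $A_0$ to $V\setminus A_m$ with interiors in $L$. Each of the $m+1$ cuts has exactly $b$ edges. Hence each path crosses each cut exactly once, and the paths use all edges of these cuts.

The unused edges that meet $L$ form a graph with even degrees. Each nontrivial component of this graph lies in one layer $A_{i+1}\setminus A_i$. It also shares a vertex with one of the paths, since $H$ is connected. Splice an Euler tour of each such component into a path. We obtain $b$ edge-disjoint trails that cover all edges meeting $L$ and still cross each cut exactly once.

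Number the edges along each trail. For each $i$, record the parities of the positions at which the $b$ trails leave $A_i$. Two indices $i<i'$ have the same record. If a trail leaves $A_i$ at position $p$ and leaves $A_{i'}$ at position $p'$, choose its edges at positions $p+1,p+3,\dots,p'-1$. Every visit to a vertex of $A_{i'}\setminus A_i$ uses exactly one chosen edge. This gives an $f$-factor of $H[A_{i'}\setminus A_i]$, contradicting (2). ∎

**Lemma 4.3.** *There is a set $W\subseteq V$ with $|W|>4$ such that, whenever $\partial X\le\theta$, one of $W\cap X$ and $W\setminus X$ has fewer than $|W|/4$ elements.*

*Proof.* Start with $W=V$, and maintain $\partial W\le2\theta$. If some $X$ violates the conclusion, then
$$\partial(W\cap X)+\partial(W\setminus X)\le\partial W+2\,\partial X\le4\theta.$$
Replace $W$ by one of these two parts whose boundary is at most $2\theta$. This is a proper subset with at least a quarter of the elements. By Lemma 4.2, the process stops after fewer than $N(2\theta)$ steps. At that point $|W|\ge|V|/4^{N(2\theta)}>4$. ∎

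Fix this $W$, and call a set $X\subseteq V$ **small** if $|X\cap W|<|W|/4$. We use only the following properties.

- **(S1)** Singletons are small, subsets of small sets are small, and $V$ is not a union of three small sets.
- **(S2)** If $\partial X\le\theta$, then $X$ or $V\setminus X$ is small.
- **(S3)** If $X$ and $Y$ are small and $\partial(X\cup Y)\le\theta$, then $X\cup Y$ is small.

Property (S3) follows from the first two. By induction, it implies that a union of small sets is small whenever their boundaries sum to at most $\theta$.

### 4.2 Closed Sets and Clusters

A small set $Z$ with $\partial Z\le\theta$ is **closed** if $\partial A\ge\partial Z$ for every small $A\supseteq Z$. It is **strictly closed** if this inequality is strict whenever $A\ne Z$.

Let $X$ be small with $\partial X\le\theta$. Among the small supersets of $X$ with minimum boundary, choose a largest one and call it the **hull** $\overline X$. The hull is strictly closed, and $\partial\overline X\le\partial X$.

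**Lemma 4.4.** *If $Z$ is closed and $A$ is small, then $\partial(A\cap Z)\le\partial A$. The inequality is strict if $Z$ is strictly closed and $A\not\subseteq Z$.*

*Proof.* Either $\partial(A\cup Z)>\theta\ge\partial Z$, or $A\cup Z$ is small by (S3). In both cases $\partial(A\cup Z)\ge\partial Z$, with strict inequality under the additional hypothesis. Now apply (1). ∎

**Lemma 4.5.** *There is a partition of $V$ into sets, called **clusters**, with the following properties. Every cluster is closed, induces a connected subgraph, and has boundary at most $2k$. If $X$ is a union of clusters and its hull is defined, then $\overline X$ is a union of clusters.*

*Proof.* For each vertex $v$, choose a small set $C_v\ni v$ with minimum boundary and, subject to this, minimum size. Then $C_v$ is closed and $\partial C_v\le\partial\{v\}\le2k$. It is connected, because the component of $H[C_v]$ containing $v$ has no larger boundary. We make two observations.

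(i) If $Z$ is closed and $v\in Z$, then $C_v\subseteq Z$. Indeed, Lemma 4.4 gives $\partial(C_v\cap Z)\le\partial C_v$, so $C_v\cap Z=C_v$ by minimality.

(ii) If $v\notin A$ and $A$ meets $C_v$, then $\partial(A\setminus C_v)<\partial A$. Indeed, $\partial(C_v\setminus A)>\partial C_v$ by minimality, and (1) applies.

If $u\in C_v$ or $v\in C_u$, then $C_u$ and $C_v$ are nested by (i). Otherwise they are disjoint, since (ii) with $A=C_u$ would contradict the choice of $C_u$. The maximal sets $C_v$ therefore partition $V$, and we take them as the clusters.

Let $X$ be a union of clusters, and let $C_v$ be a cluster. If $v\in\overline X$, then $C_v\subseteq\overline X$ by (i). If $v\notin\overline X$, then $C_v$ is disjoint from $X$. It is then also disjoint from $\overline X$, since otherwise (ii) would make $\overline X\setminus C_v$ a small superset of $X$ with smaller boundary. ∎

We also need a controlled way to enlarge a set. Let $X$ be small with $3k\,\partial X\le\theta$. Add to $X$ every cluster that contains the outer endpoint of an edge leaving $X$. At most $\partial X$ clusters are added, so the result is small by (S3). Every edge leaving the result leaves one of the added clusters, so its boundary is at most $2k\,\partial X$. The result is a union of clusters, because clusters are connected.

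Let $\gamma(X)$ be the hull of this result. Then $\gamma(X)$ is a strictly closed union of clusters, it contains $X$ and all neighbors of $X$, and
$$\partial\gamma(X)\le2k\,\partial X.\tag{3}$$

The next lemma says that adding a distant cluster to a closed set keeps it closed.

**Lemma 4.6.** *Let $\rho\le\rho_{2k}$, and let $Y$ be a closed union of clusters with $\partial Y\le3k\rho$. Then there is a closed union of clusters $Y^*\supseteq Y$ with $\partial Y^*\le\Lambda\rho$ such that $Y\cup C$ is closed for every cluster $C$ outside $Y^*$.*

*Proof.* Put $Y^0=\overline Y$ and $Y^{l+1}=\gamma(Y^l)$ for $0\le l<k$. By (3), these sets have boundary at most $\Lambda\rho$, and they are all defined because $3k\Lambda\rho\le\theta$. Take $Y^*=Y^k$.

Let $C$ be a cluster outside $Y^k$. The set $Y\cup C$ is small and has boundary at most $\partial Y+\partial C\le\theta$. It therefore suffices to show that $\partial A\ge\partial Y+\partial C$ for every small $A\supseteq Y\cup C$.

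Suppose not, so that $\partial A<\partial Y+2k$. Let $A_l=A\cap Y^l$. Since $Y$ is closed, $\partial A_l\ge\partial Y$ for all $l$. By Lemma 4.4, $\partial A_k\le\partial A$. The strict part of that lemma gives $\partial A_{l+1}\ge\partial A_l+2$ whenever $A_{l+1}\ne A_l$. This cannot happen $k$ times, so $A_{l+1}=A_l$ for some $l<k$.

All neighbors of $Y^l$ lie in $Y^{l+1}$, so no edge joins $A_l$ to $A\setminus A_l$. The latter set is small and contains the closed set $C$. Hence
$$\partial A=\partial A_l+\partial(A\setminus A_l)\ge\partial Y+\partial C,$$
a contradiction. ∎

### 4.3 The Core Is Bipartite

We use Tutte's theorem [Tut52] in the following form. For disjoint vertex sets $P,Q$ of a graph $H'$, let $q$ be the number of components $K$ of $H'-P-Q$ for which $f(K)+e(K,Q)$ is odd, and put
$$\delta(P,Q)=f(P)-f(Q)+\sum_{v\in Q}\deg_{H'-P}(v)-q.$$
Then $\delta(P,Q)\equiv f(V(H'))\pmod2$, and $H'$ has an $f$-factor if and only if $\delta(P,Q)\ge0$ for all $P,Q$.

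**Lemma 4.7.** *There is a closed union of clusters $Z_0$ with $\partial Z_0\le\rho_0$ such that $H-Z_0$ is bipartite.*

*Proof.* Since $f(V)$ is odd, some cluster $Z$ has $f(Z)$ odd. Then $f(V\setminus Z)$ is even. By (2) and Tutte's theorem applied to $H-Z$, there are $P,Q$ with $\delta(P,Q)\le-2$. Let $U=V\setminus(Z\cup P\cup Q)$. We have
$$\sum_{v\in Q}\deg_{H-Z-P}(v)=2f(Q)-e(P,Q)-e(Q,Z)$$
and
$$f(P)+f(Q)=e(P)+e(Q)+e(P,Q)+\tfrac12e(P\cup Q,Z)+\tfrac12e(P\cup Q,U).$$
Substituting these identities gives
$$\begin{aligned}\delta(P,Q)&=e(P)+e(Q)+\tfrac12e(P\cup Q,U)+\tfrac12e(P,Z)-\tfrac12e(Q,Z)-q\\&\ge e(P)+e(Q)+\tfrac12\partial U-\tfrac12\partial Z-q.\end{aligned}$$
Therefore, with $K$ ranging over all components of $H[U]$,
$$e(P)+e(Q)+\sum_K\left(\tfrac12\partial K-1\right)\le\tfrac12\partial Z-2<k.\tag{4}$$
By Lemma 4.1, each term of the sum is at least $\partial K/4$. Hence $e(P)+e(Q)<k$ and $\partial U=\sum_K\partial K<4k$.

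Every component $K$ is small. Otherwise $V\setminus K$ would be a small superset of $Z$ by (S2). This would give $\partial K\ge\partial Z$, contradicting (4).

Let $X$ consist of $Z$, $U$, and one endpoint of every edge inside $P$ or inside $Q$. Then $H-X$ is bipartite. The set $X$ is a union of small sets whose boundaries sum to at most $2k+4k+2k^2\le8k^2$, so it is small and $\partial X\le8k^2$. Take $Z_0=\gamma(X)$ and apply (3). ∎

Let $V_+$ and $V_-$ be the two sides of $H-Z_0$. For $Y\subseteq V\setminus Z_0$, write $Y_\pm=Y\cap V_\pm$, and define the **imbalance** $x(Y)=f(Y_+)-f(Y_-)$. The edges inside $Y$ cancel, so
$$2x(Y)=e(Y_+,V\setminus Y)-e(Y_-,V\setminus Y),\qquad\text{and hence}\qquad |x(Y)|\le\tfrac12\partial Y.\tag{5}$$

**Lemma 4.8.** *If $Z\supseteq Z_0$ is closed, then $x(V\setminus Z)\ne0$.*

*Proof.* Suppose that $x(V\setminus Z)=0$. Form a network from $H-Z$ by directing its edges from $V_+$ to $V_-$ with capacity 1. Add a source joined to each vertex $v$ on the positive side, and a sink joined from each vertex $v$ on the negative side, with capacities $f(v)$.

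By (2), no integral flow saturates all these added arcs. The max-flow min-cut theorem therefore gives a partition $V\setminus Z=Y\sqcup Y'$ with $x(Y)>e(Y_+,Y')$. By (5), this inequality is equivalent to
$$e(Y,Y')<e(Y_+,Z)-e(Y_-,Z).$$
Since $x(V\setminus Z)=0$, the right side also equals $e(Y'_-,Z)-e(Y'_+,Z)$. So $e(Y,Y')$ is smaller than both $e(Y,Z)$ and $e(Y',Z)$.

It follows that $Z\cup Y$ and $Z\cup Y'$ both have boundary less than $\partial Z$. As $Z$ is closed, neither of them is small. By (S2), their complements $Y'$ and $Y$ are small. But $V=Z\cup Y\cup Y'$, contradicting (S1). ∎

### 4.4 Balancing the Two Sides

It remains to construct a closed set that contradicts Lemma 4.8.

*Proof of Theorem 1.3.* Call a closed union of clusters **admissible** if it contains $Z_0$. For admissible $Z$, let
$$D(Z)=\{x(C): C\text{ is a cluster outside }Z\}.$$
By (5), this is a nonempty subset of $\{-k,\dots,k\}$. It can only shrink as $Z$ grows.

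**Choosing a scale.** Start with $Z=Z_0$ and $i=0$. While there is an admissible $Z'\supseteq Z$ with $\partial Z'\le\rho_{i+1}$ and $D(Z')\ne D(Z)$, replace $Z$ by $Z'$ and increase $i$ by one. This happens at most $2k$ times. We end with an admissible $Z$ and a number $\rho=\rho_i\le\rho_{2k}$ such that $\partial Z\le\rho$ and
$$D(Z')=D(Z)\quad\text{for all admissible }Z'\supseteq Z\text{ with }\partial Z'\le\Lambda\rho.\tag{6}$$

**A short sum.** Let $\mu=x(V\setminus Z)$, so that $|\mu|\le\rho/2$ by (5). The clusters outside $Z$ express $\mu$ as a sum of elements of $D(Z)$. Choose such an expression $\mu=a_1+\dots+a_m$, with repetitions allowed and with $m$ as small as possible.

We claim that $m\le\rho$. By symmetry, assume $\mu\ge0$. Order the terms so that a positive term comes next whenever the partial sum is below $\mu$, and a negative term comes next whenever it is above $\mu$. By minimality, the partial sums are distinct and reach $\mu$ only at the end. They all lie strictly between $-k$ and $\mu+k$. Thus $m\le\mu+2k\le\rho$.

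**Adding clusters.** We construct admissible sets $Z=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_m$, where $Y_t$ is $Y_{t-1}$ together with one new cluster of imbalance $a_t$.

Suppose that $Y_{t-1}$ has been constructed. Its boundary is at most $\rho+2km\le3k\rho$, so Lemma 4.6 provides an admissible set $Y_{t-1}^*$ with boundary at most $\Lambda\rho$. By (6), some cluster $C$ outside $Y_{t-1}^*$ has $x(C)=a_t$. By Lemma 4.6, the set $Y_t=Y_{t-1}\cup C$ is closed, and hence admissible.

Finally,
$$x(V\setminus Y_m)=\mu-(a_1+\dots+a_m)=0,$$
which contradicts Lemma 4.8. So no counterexample $H$ exists. ∎

**Remark 4.9.** Our bound on $B(k)$ is triply exponential in $O(k^2\log k)$, and we do not know the true order of growth. It is at least linear. For $k=2m+1$, take a center with one loop, and join each of $m$ further vertices to the center by four parallel edges. In a half-degree subgraph, each of these vertices has degree 0 or 2, so the center has even degree. This degree cannot be $k$, so it is 0 and the subgraph is empty.

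## 5 Applications

### 5.1 The $\{1,4\}$-in-8 Problem

Theorem 3.3 already answers the second question in the introduction. For these particular types, one exceptional vertex is enough.

**Corollary 5.1.** *A satisfiable connected instance with $\{1,4\}$-in-8 and $\{0,2\}$-in-2 vertices has a satisfying orientation in which at most one vertex has in-degree 1. Hence the problem reduces to linearly many instances of Case 3.*

*Proof.* The exceptional vertices are exactly those of in-degree 1, and they have net flow $-6$. If there are $n\ge1$ of them in the orientation chosen in the proof of Lemma 3.2, then $H^+$ is connected, is 6-regular, and has no half-degree subgraph.

Suppose that $n\ge2$. Delete a spanning tree from $H^+$, leaving $2n+1$ edges and maximum degree at most 5. Following [AFK84], give each remaining edge $e$ a variable $y_e\in\mathbb F_3$. At each vertex, impose the equation $\sum_e y_e^2=0$ over the incident edges, counting loops twice. There are $n$ homogeneous quadratic equations in $2n+1$ variables, so Chevalley's theorem gives a nonzero solution. Its support has all degrees in $\{0,3\}$, a contradiction. ∎

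### 5.2 SAT with Two Occurrences per Variable

In **Signed $\Gamma$-SAT-E2**, each clause applies a relation from $\Gamma$ to literals, and each variable occurs exactly twice, with arbitrary signs.

**Corollary 5.2.** *Let $\Gamma$ be a finite set of nonempty symmetric relations. Signed $\Gamma$-SAT-E2 is in P in Cases 1, 2, 3, and 6, and is NP-complete otherwise. Its planar version is also in P in Case 9, and is NP-complete in all remaining cases.*

*Proof.* A variable with two opposite signs is an edge. A variable with two equal signs is an edge subdivided by a 2-equalizer. Conversely, any path of 2-equalizers between two other vertices can be replaced by one such variable, and a cycle consisting only of 2-equalizers can be checked directly. So the problem is equivalent to $(\Gamma\cup\{\{0,2\}\text{-in-}2\})$-GO, and the equivalence preserves planarity.

The 2-equalizer meets the conditions of Cases 1, 2, 3, 6, and 9, and its presence rules out Cases 4, 5, 7, and 8. Now apply Theorem 1.2. ∎

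The link to SAT-E2 noted in [MIT26] should be read with negations allowed. With positive literals only, for example, every instance of $\{1,4\}$-in-8 SAT-E2 is satisfied by taking alternate edges of Euler tours. We do not classify SAT-E2 with only positive literals and no constants.

### 5.3 Unbounded Degree

The running time in Theorem 3.3 depends on $\Gamma$. Unless P = NP, no algorithm is polynomial for all central types at once.

**Theorem 5.3.** *Graph Orientation with central types given as part of the input is NP-complete, even if only one vertex has degree greater than 8.*

*Proof.* By Theorem 2.2(b), the problem with types $\{0,4,8\}$-in-8, 0-in-1, and 1-in-1 is NP-hard. In any instance, the number $c$ of degree-1 vertices is even. By adding a separate edge between a 0-in-1 and a 1-in-1 if necessary, we may assume $c\equiv2\pmod4$.

Replace each 0-in-1 by a 2-equalizer attached to a 1-in-1. Then merge all 1-in-1 vertices into one vertex $u$ of type $c$-in-$c$. The new instance is equivalent to the old one.

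Let $p$ be the number of 2-equalizers. Modulo 4, each of them has net flow 2, and each $\{0,4,8\}$-in-8 vertex has net flow 0. Since net flows sum to zero, $u$ must have net flow congruent to $2p$.

If $p$ is even, the instance is unsatisfiable, and we output a 2-equalizer with a loop. If $p$ is odd, then $u$ cannot have net flow 0. We may then change its type to $\{c/2,c\}$-in-$c$ without creating new solutions. All types are now central. ∎
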